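\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\od}{\overline{\delta}}

\begin{document}

\title{Optimal couplings and the behavioural pseudometric of a continuous-time Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal couplings and the behavioural pseudometric}
\institute{}
\maketitle

\begin{abstract}
Chen, Clerc and Panangaden showed that a fixpoint pseudometric and a logical pseudometric agree on Feller-Dynkin processes, for discount factors $c<1$. We prove this for all $0<c\le 1$ with no continuity in the state. We also give a third description: the distance is the least value that a co-adapted coupling can concede to an observer who chooses when to stop, and this least value is attained.

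If the pseudometric is separable, one Markov coupling is optimal for all pairs of states at once. In general this is false. We construct a Feller-Dynkin process on a compact space that has no optimal Markov coupling and whose pseudometric is neither continuous nor separable.
\end{abstract}

\section{Introduction}

A behavioural pseudometric measures how far two states are from being bisimilar. For finite discrete-time chains it has three standard descriptions: by a real-valued logic~\cite{DGJP}, as a fixpoint~\cite{vBW}, and as a minimum over coupled chains~\cite{CvBW}. The third one is particularly useful, since every coupling certifies an upper bound.

In continuous time, Chen, Clerc and Panangaden~\cite{CCP} defined a fixpoint pseudometric $\od^c$ and a logical pseudometric $\lambda^c$, and proved them equal. They assume an honest Feller-Dynkin semigroup, a continuous observable and $0<c<1$. Their sequel~\cite{CCP2} keeps these hypotheses for $\od^c$ and adds a trajectory-based pseudometric for diffusions. In~\cite{CCP} it is left undecided whether $\od^c$ is continuous, and the conclusion points out the lack of a method for upper bounds.

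In this work we consider Markov processes with c\`adl\`ag paths on a Polish space. We only ask for Blumenthal's zero-one law, and for the observation to be continuous in probability at time $0$. For every $0<c\le1$ we prove (Theorems~\ref{thm:logic} and~\ref{thm:coupling})
\[
\od^c(x,y)=\lambda^c(x,y)=\min_{(X,Y)}\ \sup_{\tau}\ \EE\big[c^{\tau}\,|obs(X_\tau)-obs(Y_\tau)|\big],
\]
where $(X,Y)$ ranges over co-adapted couplings from $(x,y)$ and $\tau$ over stopping times. The first equality fails if either hypothesis is dropped. The second is, to our knowledge, new even in the setting of~\cite{CCP}.

The discrete-time theory suggests a stronger statement, namely that a single Markov coupling attains the minimum for every pair. We prove this when $\od^c$ is separable (Theorem~\ref{thm:markov}). We disprove it in general, inside the class of processes of~\cite{CCP} (Theorem~\ref{thm:counter}).

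Several earlier works are close to this one. Luckhardt, Beohar and Kupke~\cite{LBK} removed continuity from the logical characterization in discrete time, and our Lemma~\ref{lem:dual} is in the same spirit. Discrete-time distances are related to games in~\cite{BBLMTvB} and to bicausal transport in~\cite{Calo}. A different distance on finite continuous-time chains is computed through couplings in~\cite{BBLM}. Optimal Markov couplings of L\'evy processes are studied in~\cite{KL}. Obtaining a coupling as a limit of coupled chains is a familiar device, see~\cite{Sturm}, and compactness of bicausal couplings without continuity is proved in~\cite{JL}. Theorem~\ref{thm:markov} uses Krylov's selection method~\cite{Krylov}. Theorem~\ref{thm:counter} combines Yablo's paradox~\cite{Yablo} with the known fact that two processes may have no co-adapted coupling other than the independent one, see~\cite[Appendix~C]{BBPSZ}.

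\paragraph*{Outline of the paper:}
Sections~\ref{sec:math} and~\ref{sec:proc} contain the background. Section~\ref{sec:logic} compares the functional with the logic, and Section~\ref{sec:coupling} constructs optimal couplings. The counterexamples are in Section~\ref{sec:obstacles}. Section~\ref{sec:examples} applies the results to finite chains and to diffusions, and Section~\ref{sec:concl} lists what remains open. Auxiliary proofs are in the appendices.

\section{Mathematical background}\label{sec:math}

We write $\mu[f]$ for $\int f\,\dee\mu$. The proofs for this section are in Appendix~\ref{app:math}.

\subsection{Couplings}

Let $\mu,\nu$ be probability measures on a Polish space $S$. The set $\Gamma(\mu,\nu)$ of their couplings is compact and metrizable for the weak topology~\cite[Chapter~4]{Villani}.

\begin{definition}
A function on $S\times S$ is \emph{tame} if it has the form $(u,v)\mapsto\psi(F(u),G(v))$, where $F,G$ are Borel maps into separable metric spaces and $\psi$ is bounded and continuous.
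\end{definition}

Sums and products of tame functions are tame. A bounded separable Borel pseudometric is tame: take for $F$ and $G$ the map onto its metric quotient. The next lemma is a variant of~\cite[Lemma~2.5]{BL}.

\begin{lemma}\label{lem:tame}
If $\Psi$ is tame, then $\gamma\mapsto\gamma[\Psi]$ is continuous on $\Gamma(\mu,\nu)$.
\end{lemma}

\subsection{Optimal transport theory}

For a Borel function $m:S\times S\to[0,1]$, let $W(m)(\mu,\nu)=\inf_{\gamma\in\Gamma(\mu,\nu)}\gamma[m]$. For a set $\cL$ of functions on $S$, let $m_\cL(x,y)=\sup_{f\in\cL}|f(x)-f(y)|$. We write $f\ominus q=\max\{0,f-q\}$.

\begin{lemma}\label{lem:dual}
Let $\cL$ be a countable set of Borel functions $S\to[0,1]$. Assume that it contains the rational constants and is closed under $\min$, $f\mapsto1-f$ and $f\mapsto f\ominus q$ for rational $q\in[0,1]$. Then $\gamma\mapsto\gamma[m_\cL]$ is lower semi-continuous on $\Gamma(\mu,\nu)$, so it attains its minimum, and
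\[ W(m_\cL)(\mu,\nu)=\sup_{f\in\cL}\big|\mu[f]-\nu[f]\big|. \]
\end{lemma}

\subsection{Measurable selection}

We use the Arsenin-Kunugui theorem~\cite[Theorem~18.18]{Kechris} in the following form. Let $S,S'$ be Polish, and let $K\subseteq S\times S'$ be a Borel set with compact sections $K(z)$. Then the projection of $K$ on $S$ is Borel, and on this projection there is a Borel map $\rho$ with $\rho(z)\in K(z)$.

\section{Background on continuous-time Markov processes}\label{sec:proc}

The proofs for this section are in Appendix~\ref{app:proc}.

\subsection{Regular processes}

Let $E$ be a Polish space, and let $\Omega$ be the Skorokhod space of c\`adl\`ag paths $[0,\infty)\to E$, with coordinates $X_t$. A \emph{process} consists of a Borel function $obs:E\to[0,1]$ and a semigroup $(P_t)_{t\ge0}$ of Markov kernels on $E$ with $P_0=I$. We require that for each $x$ there is a law $\PP^x$ on $\Omega$ under which $X$ starts at $x$ and is Markov with kernels $P_t$.

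\begin{definition}
A process is \emph{regular} if for every $x\in E$:
\begin{description}
\item[(R1)] the $\sigma$-algebra $\bigcap_{t>0}\sigma(X_s:s\le t)$ is trivial under $\PP^x$;
\item[(R2)] $obs(X_t)\to obs(x)$ in $\PP^x$-probability as $t\downarrow0$.
\end{description}
\end{definition}

Condition (R1) is Blumenthal's law, and it holds for every strong Markov process. The processes of~\cite{CCP}, called CTMPs, are honest Feller-Dynkin processes on a locally compact space with a continuous observable. They are regular~\cite[Chapter~III]{RW}. So are Feller-Dynkin processes that lose mass, viewed on the one-point compactification with any value of $obs$ at the cemetery. Except in Section~\ref{sec:needed}, all processes are regular.

Let $\cD$ be the set of bounded Borel functions $f$ such that $f(X_t)\to f(x)$ in $L^1(\PP^x)$ as $t\downarrow0$, for every $x$. This class will replace the continuous functions.

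\begin{lemma}\label{lem:D}
The class $\cD$ contains $obs$ and all bounded continuous functions. It is closed under every $P_s$ and under continuous functions of finitely many arguments. For $f\in\cD$ and $x\in E$, the map $t\mapsto f(X_t)$ is right-continuous in $L^1(\PP^x)$. In particular $t\mapsto P_tf(x)$ is right-continuous.
\end{lemma}

\subsection{Co-adapted couplings}

\begin{definition}
A \emph{co-adapted coupling from $z=(x,y)$} is a c\`adl\`ag adapted process $Z=(X,Y)$ on a filtered probability space, with $Z_0=z$, such that
\[ \EE[f(X_{s+u})\mid\cG_s]=P_uf(X_s),\qquad \EE[f(Y_{s+u})\mid\cG_s]=P_uf(Y_s) \]
for all $s,u\ge0$ and all bounded Borel $f$. Here $(\cG_s)$ is the filtration.
\end{definition}

When a coupling is given as a law $\pi$ on $\Omega^2$, we use $\cG_s=\sigma(Z_r:r\le s)$. A \emph{test at time $s$} is a function $h(Z_{s_1},\dots,Z_{s_k})$ with $h$ continuous and $[0,1]$-valued, and with rational $s_i\le s$. Tests are tame. For rational $s$ they are $L^1(\pi)$-dense among the $[0,1]$-valued $\cG_s$-measurable functions.

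\begin{lemma}\label{lem:test}
A law $\pi$ on $\Omega^2$ with $Z_0=z$ a.s.\ is a co-adapted coupling if and only if
\begin{equation}\label{eq:coad}
\pi\big[H\,(f(X_{s+u})-P_uf(X_s))\big]=0=\pi\big[H\,(f(Y_{s+u})-P_uf(Y_s))\big]
\end{equation}
for all rational $s,u\ge0$, all bounded continuous $f$ and all tests $H$ at time $s$.
\end{lemma}

Since $E$ is second countable, a fixed countable family of $f$ and $H$ suffices here, and likewise in~\eqref{eq:super} below.

\section{The functional and the real-valued logic}\label{sec:logic}

Fix $0<c\le1$; we usually omit it from the notation. Following~\cite{CCP}, define
\[ \cF(m)(x,y)=\sup_{t\ge0}c^t\,W(m)(P_t(x),P_t(y)), \]
and set $\delta_0(x,y)=|obs(x)-obs(y)|$, $\delta_{n+1}=\cF(\delta_n)$ and $\od=\sup_n\delta_n$. That these iterates are well defined is part of the theorem below. The logic $\Lambda$ is
\[ f::=q\mid obs\mid\min\{f_1,f_2\}\mid1-f\mid f\ominus q\mid\langle t\rangle f, \]
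with rational $q\in[0,1]$ and rational $t\ge0$, where $\langle t\rangle f$ is interpreted as $c^tP_tf$. Let $\lambda=m_\Lambda$, and let $\Lambda_n$ be the set of formulas of modal depth at most $n$.

\begin{theorem}\label{thm:logic}
For a regular process and $0<c\le1$, we have $\delta_n=m_{\Lambda_n}$ for all $n$, and $\od=\lambda$. This pseudometric is a Borel fixpoint of $\cF$. It lies below every Borel function $m:E^2\to[0,1]$ such that $\delta_0\le m$ and $\cF(m)\le m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}, every formula belongs to $\cD$. Let $\cL$ be $\Lambda_n$ or $\Lambda$. Lemma~\ref{lem:dual}, followed by right-continuity in $t$, gives
\[
\cF(m_\cL)(x,y)=\sup_{f\in\cL}\,\sup_{t\ge0}c^t|P_tf(x)-P_tf(y)|
=\sup_{f\in\cL}\,\sup_{t\in\mathbb Q_{\ge0}}|\langle t\rangle f(x)-\langle t\rangle f(y)|.
\]
The connectives $\min$, $1-\cdot$ and $\ominus q$ are non-expansive, and $\langle0\rangle f=f$. Hence $m_{\Lambda_0}=\delta_0$, $\cF(m_{\Lambda_n})=m_{\Lambda_{n+1}}$ and $\cF(\lambda)=\lambda$. These are countable suprema of Borel functions, so they are Borel. Finally, if $m$ is as in the statement, monotonicity of $\cF$ gives $\delta_n\le m$ by induction. \qed
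\end{proof}

\section{Corresponding optimal couplings}\label{sec:coupling}

\subsection{The coupling formula}

The \emph{cost} of a co-adapted coupling is
\[ J(Z)=\sup_\tau\EE[c^\tau\delta_0(Z_\tau)], \]
where $\tau$ ranges over the \emph{simple} stopping times, those taking finitely many finite values. If $obs(X_t)$ is a.s.\ right-continuous, as it is for a CTMP, approximation from above shows that all finite stopping times give the same supremum.

\begin{theorem}\label{thm:coupling}
For a regular process, $0<c\le1$ and $z\in E^2$,
\[ \od(z)=\min\{J(Z): Z\text{ is a co-adapted coupling from }z\}. \]
There is a minimizer with $\EE[c^\tau\od(Z_\tau)]\le\od(z)$ for every simple stopping time $\tau$.
\end{theorem}

\begin{proof}
\emph{Every coupling gives an upper bound.} Fix a co-adapted coupling $Z$ from $z=(x,y)$ and a formula $f$. For a formula $g$, let $T(g)$ be the largest sum of times along a chain of nested modalities in $g$. Choose $h>0$ such that all times in $f$ are multiples of $h$. Let $(S_t)$ be the Snell envelope of $c^t\delta_0(Z_t)$ on the grid $\{0,h,\dots,T(f)\}$. It is a supermartingale dominating $c^t\delta_0(Z_t)$, and $\EE S_0\le J(Z)$.

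We claim that for every subformula $g$ and every grid time $t\le T(f)-T(g)$,
\[ c^t|g(X_t)-g(Y_t)|\le S_t\quad\text{a.s.} \]
This holds for constants and for $obs$, and the non-modal connectives preserve it. For $g=\langle u\rangle g'$, co-adaptedness gives
\[
c^t|g(X_t)-g(Y_t)|=c^{t+u}\big|\EE[g'(X_{t+u})-g'(Y_{t+u})\mid\cG_t]\big|\le\EE[S_{t+u}\mid\cG_t]\le S_t .
\]
Thus $|f(x)-f(y)|\le J(Z)$, and $\od(z)\le J(Z)$ by Theorem~\ref{thm:logic}.

\emph{Construction of a minimizer.} Let $h=1/n!$. Consider the set of $((x',y'),\gamma)$ such that
\[ \gamma\in\Gamma(P_h(x'),P_h(y'))\quad\text{and}\quad c^h\gamma[\od]\le\od(x',y'). \]
It is Borel. Its sections are compact and non-empty, by Lemma~\ref{lem:dual} and $\cF(\od)=\od$. So it has a Borel selection $\kappa_n$, which is a Markov kernel on $E^2$.

Run the chain with kernel $\kappa_n$ from $z$. Its two coordinates have the laws of $(X_{kh})_k$ under $\PP^x$ and under $\PP^y$. Complete each coordinate to a path, using the conditional law of the path given its values on the grid. This gives $\pi_n\in\Gamma(\PP^x,\PP^y)$ under which $(Z_{kh})_k$ is the chain. In the filtration of this chain, $c^{kh}\od(Z_{kh})$ is a supermartingale.

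Let $\pi$ be the limit of a subsequence of $(\pi_n)$. Each instance of~\eqref{eq:coad} involves finitely many rational times, so it holds under $\pi_n$ for large $n$. Its integrands are tame, so it holds under $\pi$ by Lemma~\ref{lem:tame}. Hence $\pi$ is co-adapted.

\emph{The cost of $\pi$.} Enumerate $\Lambda$ and let $m_k$ be the pseudometric given by the first $k$ formulas. It is tame, and $m_k\uparrow\od$. Take rational times $t_0<\dots<t_N$ and tests $H_i$ at time $t_i$, and set $w_i=H_i\prod_{j<i}(1-H_j)$. This is the probability of stopping at $t_i$ if at each $t_j$ one stops with probability $H_j$. For large $n$, optional stopping for the chain gives
\[ \sum_i\pi_n\big[w_i\,c^{t_i}m_k(Z_{t_i})\big]\le\sum_i\pi_n\big[w_i\,c^{t_i}\od(Z_{t_i})\big]\le\od(z). \]
The integrands on the left are tame, so the same bound holds under $\pi$.

Let $\tau$ be a stopping time with values in $\{t_0,\dots,t_N\}$, and let $H_i\to1_{\{\tau=t_i\}}$ in $L^1(\pi)$. Then $w_i\to1_{\{\tau=t_i\}}$ as well, so $\pi[c^\tau m_k(Z_\tau)]\le\od(z)$. For an arbitrary simple $\tau$, apply this to $\lceil j\tau\rceil/j$ and let $j\to\infty$, using Lemma~\ref{lem:D}. Finally let $k\to\infty$. Since $\delta_0\le\od$, we get $J\le\od(z)$ under $\pi$. \qed
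\end{proof}

\subsection{Markov couplings}

A \emph{Markov coupling} is a semigroup $(Q_t)$ of Markov kernels on $E^2$ with $Q_t(x,y)\in\Gamma(P_t(x),P_t(y))$, which has a c\`adl\`ag realization from every pair. These realizations are co-adapted. We call $(Q_t)$ \emph{optimal} if its cost from every $z$ is $\od(z)$. The next two lemmas are proved in Appendix~\ref{app:coupling}.

\begin{lemma}\label{lem:opt}
A Markov coupling is optimal if and only if $c^tQ_t\od\le\od$ for all $t$.
\end{lemma}

\begin{lemma}\label{lem:sep}
If $(E,\od)$ is separable, then $\od(X_s,X_{s+h})\to0$ in $\PP^x$-probability as $h\downarrow0$, for all $x$ and all $s>0$.
\end{lemma}

\begin{theorem}\label{thm:markov}
Consider a regular process and $0<c\le1$. If $(E,\od)$ is separable, then there is an optimal Markov coupling. This applies in particular if $\od$ is continuous or if $E$ is countable.
\end{theorem}

\begin{proof}
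Let $K_0(z)$ be the set of laws on $\Omega^2$ that are co-adapted couplings from $z$ and make $c^t\od(Z_t)$ a supermartingale. By Lemma~\ref{lem:sep}, the last condition needs checking only at rational times. It therefore amounts to
\begin{equation}\label{eq:super}
\pi\big[H\,(c^t\od(Z_t)-c^s\od(Z_s))\big]\le0
\end{equation}
for rational $s\le t$ and tests $H$ at time $s$. We say that a family $K$ of sets of laws is \emph{stable} if it has the following properties for every $s\ge0$.
\begin{enumerate}
\item[(i)] Each $K(z)$ is non-empty and compact, and the graph of $K$ is Borel.
\item[(ii)] If $\pi\in K(z)$, then the conditional law $\pi^s$ of $(Z_{s+t})_{t\ge0}$ given $\cG_s$ lies in $K(Z_s)$ a.s.
\item[(iii)] Let $\pi\in K(z)$ and let $\rho$ be a Borel selection of $K$. The law $\pi\otimes_s\rho$, which follows $\pi$ up to time $s$ and then continues with $\rho(Z_s)$, lies in $K(z)$.
\end{enumerate}

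The family $K_0$ is stable. Indeed $\od$ is tame, so \eqref{eq:coad} and \eqref{eq:super} are closed conditions on $\Gamma(\PP^x,\PP^y)$. They hold for the limit $\pi$ built in Theorem~\ref{thm:coupling}, because each instance holds under $\pi_n$ for large $n$. Together with $Z_0=z$, countably many of them define $K_0$, so the graph is Borel. For (ii), each of these countably many conditions holds a.s.\ for $\pi^s$, by the defining properties of $\pi$ at times after $s$. For (iii), the defining properties hold on $[0,s]$ and on $[s,\infty)$, and hence everywhere by the tower property.

We now follow Krylov~\cite{Krylov}. Enumerate as $(\alpha_j,f_j)_{j\ge0}$ all pairs made of a positive integer and a member of a countable measure-determining family of bounded continuous functions on $E^2$. Set
\[ \ell_j(\pi)=\int_0^\infty e^{-\alpha_jt}\,\pi[f_j(Z_t)]\,\dee t. \]
This functional is Borel, and it is continuous on each $K_0(z)$ by Lemma~\ref{lem:tame}. Suppose that $K_j$ is stable. Let $v_j(z)$ be the maximum of $\ell_j$ on $K_j(z)$, and let $K_{j+1}(z)$ be the set of maximizers. The set $\{v_j\ge r\}$ is the projection of a Borel set with compact sections. So $v_j$ is Borel and $K_{j+1}$ satisfies (i).

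For $\pi\in K_{j+1}(z)$ and a Borel selection $\rho$ of $K_{j+1}$, we have
\[ \ell_j(\pi\otimes_s\rho)-\ell_j(\pi)=e^{-\alpha_js}\,\pi\big[v_j(Z_s)-\ell_j(\pi^s)\big]. \]
The left side is at most $0$, by (iii) for $K_j$. The integrand on the right is a.s.\ non-negative, by (ii) for $K_j$. So both vanish, which gives (ii) and (iii) for $K_{j+1}$.

The intersection $K_\infty=\bigcap_jK_j$ satisfies (i) and (ii). All laws in $K_\infty(z)$ agree on every $\ell_j$. By uniqueness of Laplace transforms and right-continuity, they give $Z_t$ the same law, which we call $Q_t(z)$. A Borel selection of $K_\infty$ shows that $Q_t$ is a kernel. By (ii), the conditional law of $Z_{s+t}$ given $\cG_s$ is $Q_t(Z_s)$. So $(Q_t)$ is a Markov coupling. It satisfies $c^tQ_t\od\le\od$, and Lemma~\ref{lem:opt} applies. \qed
\end{proof}

\section{Obstacles in continuous time}\label{sec:obstacles}

\subsection{Both regularity conditions are needed}\label{sec:needed}

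\begin{proposition}
For each of {\rm(R1)} and {\rm(R2)}, there is a process that satisfies only the other one and has two states $r_0,r_1$ with the following properties, for every $0<c\le1$. All formulas agree on $r_0$ and $r_1$, even if real times are allowed. Yet $m(r_0,r_1)>0$ for every Borel $m\ge\delta_0$ with $\cF(m)\le m$.
\end{proposition}

\begin{proof}
Both processes consist of two copies, indexed by $i\in\{0,1\}$. From $r_i$ the process jumps at rate $1$ to $(1,i)$. A countdown then starts: from $(a,i)$, the coordinate $a$ decreases at unit speed.

\emph{Without {\rm(R2)}.} Let the countdown stop at $-1$, and let $obs$ be the indicator of the point $(0,1)$. The semigroup is Feller-Dynkin. By induction, each formula agrees on $r_0,r_1$, and on $(a,0),(a,1)$ for all $a$ outside a finite subset of $[0,1]$. The modal step at $r_i$ holds because $P_t(r_i)$ has no atom in $[0,1]\times\{i\}$.

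On the other hand, $m(w,(a,1))\ge c^a\ge c$ for $a\in[0,1]$ and every state $w$ of copy $0$. Taking $t=1$ in $\cF$ gives $m(r_0,r_1)\ge c^2(1-e^{-1})$.

\emph{Without {\rm(R1)}.} When the countdown reaches $0$, a fair coin selects one of two branches $[0,1]\times\{\pm\}$. The position $v$ on the branch increases at unit speed and stops at $1$. Set $obs=v$ on the $+$ branches and $obs=0$ elsewhere. In copy $1$ the two branches are disjoint: the countdown leads to $(0,-)$, and on arrival the process jumps to $(0,+)$ with probability $1/2$. In copy $0$ the branches share their origin, so the coin shows only immediately afterwards. The observable is continuous.

By induction again, each formula agrees on $r_0,r_1$, on corresponding branch states with $v>0$, and on $(a,0),(a,1)$ for all but finitely many $a\in(0,1]$.

The function $\langle2\rangle obs$ is non-expansive for $m$. It equals $c^2/2$ on countdown states and at the shared origin, and $0$ or $c^2$ once the coin shows. Starting from $(a,0)$ and $(a',1)$, there is a time $t\le1$ at which exactly one coin shows: take $t=a'$ if $a'\le a$, and $t\in(a,a')$ otherwise. Hence $m((a,0),(a',1))\ge c^3/2$. Every coupling of $P_1(r_0)$ and $P_1(r_1)$ gives such pairs mass at least $1-2/e$. So $m(r_0,r_1)\ge c^4(1-2/e)/2$. \qed
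\end{proof}

\subsection{A process with no optimal Markov coupling}

\begin{theorem}\label{thm:counter}
For every $0<c\le1$ there is a CTMP on a compact metric space with the following properties.
\begin{enumerate}
\item There is a Cantor set of states at mutual $\od$-distance at least $c/64$. In particular $\od$ is neither continuous nor separable.
\item From a certain pair of states, no co-adapted coupling makes $c^t\od(Z_t)$ a supermartingale. In particular no Markov coupling is optimal.
\end{enumerate}
\end{theorem}

The process tosses coins in stages that accumulate at time $0$. At each stage, a supermartingale coupling will be forced to mismatch the current coins exactly when all earlier coins match. No sequence of outcomes obeys this rule.

\paragraph*{The dynamics:}
For $n\ge1$ and $0\le i\le4$, let $t_{n,i}=2^{-n}(1+i/4)$. \emph{Stage $n$} is the interval $[t_{n,0},t_{n,4}]$, so larger $n$ means earlier. Its \emph{phase $i$} is $[t_{n,i-1},t_{n,i}]$. Let $u_{n,i}:[0,1]\to[0,1]$ be $0$ before this phase, $1$ after it, and affine on it.

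For $p\in[\frac13,\frac23]$, let $F_p$ be the distribution function of a point of $[0,1]$ whose binary digits are independent Bernoulli$(p)$ variables. The map $(p,u)\mapsto F_p(u)$ is continuous. For $\xi\in[-1,1]^{\mathbb N}$, put $p_n(\xi)=\frac12+\sum_{k>n}3^{-k}\xi_k$. When the $\xi_k$ with $k>n$ are signs, $p_n(\xi)$ determines them.

The state space is the compact set of all $(s,\iota,\xi,\eta)$ in $[0,1]\times\{\pm1\}\times[-1,1]^{\mathbb N}\times[-1,1]^{\mathbb N}$ such that
\[ |\xi_n|=u_{n,1}(s),\qquad|\eta_n|=F_{p_n(\xi)}(u_{n,2}(s))\qquad\text{for all }n\ge1. \]
We call $s$ the clock. For $|a|\le b$, let $B(a,b)$ be the law on $\{-b,b\}$ with mean $a$. The kernel $P_t$ keeps $\iota$ and moves the clock to $\tilde s=\min\{s+t,1\}$. It first draws the $\tilde\xi_n$ independently, and then the $\tilde\eta_n$ independently, according to
\[ \tilde\xi_n\sim B\big(\xi_n,u_{n,1}(\tilde s)\big),\qquad\tilde\eta_n\sim B\big(\eta_n,F_{p_n(\tilde\xi)}(u_{n,2}(\tilde s))\big). \]
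The second law is well defined. Indeed, if $\eta_n\ne0$, then the $\xi_k$ with $k>n$ already equal $\pm1$ and do not move, so $p_n(\tilde\xi)=p_n(\xi)$.

Conditionally on the successive values of $\xi$, two consecutive steps again produce independent $\eta$-coordinates with the prescribed moduli and unchanged means. The same holds unconditionally for the $\xi$-coordinates. Hence $(P_t)$ is a semigroup. The law $B(a,b)$ is weakly continuous in $(a,b)$, and countable products and compositions of kernels preserve weak continuity. So $(t,x)\mapsto P_t(x)$ is weakly continuous, and the semigroup is Feller-Dynkin.

Each coordinate $\xi_n$ or $\eta_n$ is a martingale. It grows from $0$ to $\pm1$ during phase $1$ or phase $2$ of stage $n$, respectively, and is constant afterwards.

\paragraph*{The observable:}
For $n\ge0$, let $\epsilon_n=2^{-n-5}$ and $b_n=\frac14-4\epsilon_n$, so that $2b_n+4\epsilon_n=2b_{n+1}$. Let $b:[0,1]\to\mathbb R$ be the continuous function that equals $b_n$ on phases $1$ to $3$ of stage $n$, is affine on each phase $4$, and ends at $b(1)=b_0$.

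Choose continuous paths $w_n:[0,1]\to\mathbb R^3$ that vanish outside phase $3$ of stage $n$, visit the six points $(\pm1,\pm1,0)$ and $(0,0,\pm\frac54)$, and stay in their convex hull. Set
\[ obs(s,\iota,\xi,\eta)=c^{1-s}\Big(\tfrac12+\iota\,b(s)+\sum_{n\ge1}\epsilon_n\,w_n(s)\cdot(\xi_n,\eta_n,\iota\xi_n)\Big). \]
This function is continuous and takes its values in $[0,1]$.

In a coupling, primes denote the coordinates of $Y$. Without a time argument, $\xi_n,\eta_n,\xi_n',\eta_n'$ denote the final values of the coordinates.

\begin{lemma}\label{lem:orth}
Consider a co-adapted coupling whose two clocks start from a common value at most $t_{n,1}$. Let $\cG$ be the $\sigma$-algebra of the filtration when the clocks show $t_{n,1}$. On the event $p_n(\xi)\ne p_n(\xi')$, we have $\EE[\,|\eta_n-\eta_n'|\mid\cG]=1$.
\end{lemma}

\begin{proof}
The values $p=p_n(\xi)$ and $p'=p_n(\xi')$ are $\cG$-measurable. Divide phase $2$ into $2^k$ equal intervals $I$. Write $\Delta_I$ for increments over $I$, reading $F_p$ as $F_p\circ u_{n,2}$. By co-adaptedness, both coordinates are martingales in the common filtration, and they vanish at the start of the phase. Moreover
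\[ \EE[(\Delta_I\eta_n)^2\mid\cG]=\Delta_I(F_p^2)\le2\Delta_IF_p, \]
and likewise for $\eta_n'$. Orthogonality of increments and Cauchy-Schwarz give
\[
\big|\EE[\eta_n\eta_n'\mid\cG]\big|\le2\sum_I\sqrt{\Delta_IF_p\,\Delta_IF_{p'}}=2\Big(\sqrt{pp'}+\sqrt{(1-p)(1-p')}\Big)^k .
\]
This tends to $0$ when $p\ne p'$. It remains to note that $|\eta_n-\eta'_n|=1-\eta_n\eta_n'$. \qed
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:counter}:}
For the first claim, consider the states with $s=t_{1,1}$, $\iota=\xi_1=1$, $\eta_k=1$ for $k>1$, and arbitrary signs $(\xi_k)_{k>1}$. They form a Cantor set. Couple two distinct ones and stop when $w_1=(1,1,0)$. By Lemma~\ref{lem:orth} the cost is at least $c\epsilon_1=c/64$. Theorem~\ref{thm:coupling} gives the claim.

For the second claim, start $X$ at $(0,1,0,0)$ and $Y$ at $(0,-1,0,0)$. Put $D_t=c^{t-1}\delta_0(Z_t)$ and $M_t=c^{t-1}\od(Z_t)$, and suppose that $M$ is a supermartingale. During phase $3$ of stage $n$,
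\[ D_t=2b_n+\epsilon_n\,w_n(t)\cdot(\xi_n-\xi_n',\ \eta_n-\eta_n',\ \xi_n+\xi_n'). \]
The maximum of $D$ over this phase is therefore $2b_n+\epsilon_n\Phi_n$, where
\[
\Phi_n=\max\big\{|\xi_n-\xi_n'|+|\eta_n-\eta_n'|,\ \tfrac54|\xi_n+\xi_n'|\big\}=
\begin{cases}5/2&\text{if }\xi_n=\xi_n',\\ 2+|\eta_n-\eta_n'|&\text{if }\xi_n\ne\xi_n'.\end{cases}
\]
At all other times $t\ge t_{n,0}$ we have $D_t\le2b_n$, because $\Phi_k\le4$ and $2b_k+4\epsilon_k\le2b_n$ for $k<n$. The motion during phase $3$ is deterministic and $\od\ge\cF(\delta_0)$, so
\begin{equation}\label{eq:low}
M_{t_{n,2}}\ge2b_n+\epsilon_n\Phi_n .
\end{equation}

Let $A_n\in\cG_{t_{n,0}}$ be the event that $\xi_k=\xi_k'$ for all $k>n$, that is, $p_n(\xi)=p_n(\xi')$. We bound $M_{t_{n,0}}$ by exhibiting another coupling from the pair $Z_{t_{n,0}}$.
\begin{itemize}
\item On $A_n$, take $\xi_n'=-\xi_n$ and $\eta_n'=\eta_n$ throughout stage $n$. Then $\Phi_n=2$.
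\item Off $A_n$, take $\xi_n'=\xi_n$ throughout stage $n$. Then $\Phi_n=5/2$.
\end{itemize}
In both cases let everything else evolve independently. These couplings are co-adapted. Theorem~\ref{thm:coupling} therefore gives $M_{t_{n,0}}\le2b_n+\epsilon_nv_n$, where $v_n=2$ on $A_n$ and $v_n=5/2$ off $A_n$. With~\eqref{eq:low} and the supermartingale property, the original coupling satisfies
\[ \EE[\Phi_n\mid\cG_{t_{n,0}}]\le v_n . \]

On $A_n$ this forces $\xi_n\ne\xi_n'$ a.s., since $\Phi_n\ge2$ always and $\Phi_n=5/2$ when the coins match. Off $A_n$, Lemma~\ref{lem:orth} shows that $\EE[\Phi_n\mid\cG_{t_{n,1}}]$ equals $5/2$ if $\xi_n=\xi_n'$ and $3$ otherwise. This forces $\xi_n=\xi_n'$ a.s. Hence, almost surely, for every $n\ge1$,
\[ \xi_n\ne\xi_n'\iff\xi_k=\xi_k'\text{ for all }k>n. \]
If the coins differ at some $n$, then they agree at every $k>n$, and the rule at $n+1$ fails. If they never differ, the rule at $1$ fails. So $M$ is not a supermartingale. By Lemma~\ref{lem:opt}, no Markov coupling is optimal. \qed

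\section{Examples}\label{sec:examples}

\subsection{Finite chains}

Let $E$ be finite, let $L$ be the generator, and write $c=e^{-\alpha}$. Choose $q>0$ with $q\ge2\max_x|L(x,x)|$, and set
\[ R=I+L/q,\qquad Tm(x,y)=\frac{q}{q+\alpha}\,W(m)(R(x),R(y)). \]

\begin{corollary}\label{cor:finite}
The pseudometric $\od$ is the least solution of $m=\max\{\delta_0,Tm\}$. If $L$, $obs$ and $\alpha>0$ are rational, then $\od$ is rational and computable in polynomial time.
\end{corollary}

\begin{proof}
Suppose that $m\ge\max\{\delta_0,Tm\}$, and let $\kappa(z)$ be a coupling attaining $Tm(z)$. Then $\bar L=q(\kappa-I)$ generates a Markov coupling, and $\bar Lm\le\alpha m$. So $c^tm(Z_t)$ is a supermartingale, and $\od\le m$ by Theorem~\ref{thm:coupling}.

Conversely, let $\bar L$ generate the coupling of Theorem~\ref{thm:markov}, so that $\bar L\od\le\alpha\od$. Its exit rate from $(x,y)$ is at most $|L(x,x)|+|L(y,y)|\le q$. Hence $(I+\bar L/q)(x,y)$ is a coupling of $R(x)$ and $R(y)$, which gives $T\od\le\od$. So $\od$ is the least pre-fixpoint of $m\mapsto\max\{\delta_0,Tm\}$, and hence its least fixpoint.

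For $\alpha>0$, the map $T$ is a monotone contraction. Given $S\subseteq E^2$, let $v_S$ be the unique solution of $v=Tv$ on $S$ and $v=\delta_0$ off $S$. It is the greatest solution of $v\le Tv$ on $S$ and $v\le\delta_0$ off $S$. Writing each transport problem in dual form, as in~\cite{CvBW,BBLM}, we obtain $v_S$ from a linear program of polynomial size.

Start from $S=\emptyset$, and repeatedly add to $S$ the pairs at which $Tv_S>v_S$. The old $v_S$ satisfies the new inequalities, so $v_S$ increases and stays above $\delta_0$. After at most $|E|^2$ rounds nothing is added, and then $v_S=\max\{\delta_0,Tv_S\}$. By contraction, $v_S=\od$. \qed
\end{proof}

\subsection{The toy example}

The five-state example of~\cite{CCP} is the following, after rescaling time. The state $x$ jumps to $0$ at rate $1$. The state $z$ jumps to $0$ and to $\partial$, each at rate $1/2$. The other states are absorbing, and $c=e^{-1}$. The observable is $r$ at $x$ and $z$, $1$ at $0$, and $0$ at $\partial$. It is shown there that
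\[ \od(0,z)=\max\{\tfrac14,1-r\},\qquad\od(x,0)=1-r,\qquad\od(x,\partial)=\max\{\tfrac12,r\}, \]
while $\od(x,z)$ is only located in $[\frac18,\frac14]$.

A coupling at $(x,z)$ is described by the rates $a,b\in[0,\frac12]$ of simultaneous jumps to $(0,0)$ and to $(0,\partial)$. Corollary~\ref{cor:finite} with $q=2$ gives
\[
\od(x,z)=\min_{a,b}\frac{b+(1-a-b)\,\od(0,z)+(\frac12-a)\,\od(x,0)+(\frac12-b)\,\od(x,\partial)}{3-a-b}.
\]
The choice $a=b=\frac12$ gives $\frac14$. Since $\od(0,z)+\od(x,0)\ge\frac14$, we may take $a=\frac12$, and then the minimum is at $b=0$ or $b=\frac12$. Therefore
\[ \od(x,z)=\min\Big\{\frac14,\ \frac{\max\{\frac14,1-r\}+\max\{\frac12,r\}}5\Big\}. \]

\subsection{Diffusions}

The diffusions of~\cite{CCP2,CCP0} are CTMPs with continuous paths and weakly continuous $x\mapsto\PP^x$. For $0<c<1$ they carry a second pseudometric $\overline d=\sup_nd_n$, where $d_0=\delta_0$ and
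\[ d_{n+1}(x,y)=\inf_{\pi\in\Gamma(\PP^x,\PP^y)}\pi\Big[\sup_tc^td_n(X_t,Y_t)\Big]. \]
It was suggested in~\cite{CCP0} that the two pseudometrics lead to different behavioural equivalences. Their zero sets are in fact the same.

\begin{corollary}
For a diffusion, $\overline d(x,y)=0$ if and only if $\od(x,y)=0$.
\end{corollary}

\begin{proof}
By induction $\delta_n\le d_n$, which gives one direction. For the other, note that formulas are continuous on a CTMP, so $N=\{\od=0\}$ is closed. From $z\in N$, the minimizer of Theorem~\ref{thm:coupling} a.s.\ lies in $N$ at all rational times, and hence at all times. Using this coupling, if $d_n$ vanishes on $N$ then so does $d_{n+1}$. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

For every regular process and every $0<c\le1$, the fixpoint, the logic and the coupling problem give the same distance. Formulas certify lower bounds, couplings certify upper bounds, and both kinds of certificate are complete. The part of the discrete-time picture that does not survive is the existence of one optimal Markov coupling.

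Two questions remain. Separability is sufficient for an optimal Markov coupling, but we do not have a necessary and sufficient condition. Also, the process of Theorem~\ref{thm:counter} has jumps, and we do not know whether every diffusion has an optimal Markov coupling.

\appendix

\section{Proofs for Section~\ref{sec:math}}\label{app:math}

\paragraph*{Proof of Lemma~\ref{lem:tame}:}
Write $\Psi(u,v)=\psi(F(u),G(v))$ and let $\epsilon>0$. Lusin's theorem gives compact sets $C,C'$ with $\mu(C),\nu(C')\ge1-\epsilon$ on which $F$ and $G$, respectively, are continuous. By Tietze's theorem, the restriction of $\Psi$ to $C\times C'$ extends to a continuous function $\tilde\Psi$ with $\|\tilde\Psi\|_\infty\le\|\Psi\|_\infty$. Every $\gamma\in\Gamma(\mu,\nu)$ satisfies $\gamma[|\Psi-\tilde\Psi|]\le4\epsilon\|\Psi\|_\infty$. So $\gamma\mapsto\gamma[\Psi]$ is a uniform limit of continuous maps. \qed

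\paragraph*{Proof of Lemma~\ref{lem:dual}:}
Enumerate $\cL=\{f_1,f_2,\dots\}$ and let $m_k(x,y)=\max_{j\le k}|f_j(x)-f_j(y)|$. The maps $\gamma\mapsto\gamma[m_k]$ are continuous by Lemma~\ref{lem:tame}, and they increase to $\gamma\mapsto\gamma[m_\cL]$. This gives lower semi-continuity.

Let $r=\sup_kW(m_k)(\mu,\nu)$. The sets $\{\gamma:\gamma[m_k]\le r\}$ are compact, non-empty and nested, so they have a common point. Hence $W(m_\cL)(\mu,\nu)=r$.

Fix $k$ and let $F=(f_1,\dots,f_k):S\to[0,1]^k$. By disintegration along $F$, every coupling of $F_*\mu$ and $F_*\nu$ is the image of a coupling of $\mu$ and $\nu$. The Kantorovich-Rubinstein theorem on the cube~\cite[Particular Case~5.16]{Villani} thus gives
\[ W(m_k)(\mu,\nu)=\sup_h\big(\mu[h\circ F]-\nu[h\circ F]\big), \]
where $h:[0,1]^k\to[0,1]$ ranges over the functions that are $1$-Lipschitz for $\|\cdot\|_\infty$.

Such an $h$ is a uniform limit of finite minima of functions $u\mapsto\min\{1,q+\|u-v\|_\infty\}$, with $q\in[0,1]$ and $v\in[0,1]^k$ rational. Their compositions with $F$ lie in $\cL$. Indeed, $\cL$ is closed under $\max$, and
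\[ |f_j-v_j|=\max\{f_j\ominus v_j,\ (1-f_j)\ominus(1-v_j)\},\qquad\min\{1,q+g\}=1-((1-g)\ominus q). \]
So $r\le\sup_{f\in\cL}|\mu[f]-\nu[f]|$. The reverse inequality holds because $|\mu[f]-\nu[f]|\le\gamma[m_\cL]$ for every coupling $\gamma$. \qed

\section{Proofs for Section~\ref{sec:proc}}\label{app:proc}

\paragraph*{Proof of Lemma~\ref{lem:D}:}
The observable lies in $\cD$ by (R2), and bounded continuous functions lie in $\cD$ because paths are right-continuous. Continuous functions preserve convergence in probability, which gives closure under composition.

For $f\in\cD$, put $\phi_h(y)=\EE^y|f(X_h)-f(y)|$. The Markov property and dominated convergence give
\[ \EE^x|f(X_{t+h})-f(X_t)|=P_t\phi_h(x)\to0\qquad\text{as }h\downarrow0. \]
Now let $s>0$ and $\mathcal A_h=\sigma(X_r:r\le h)$. Then $P_sf(X_h)=\EE^x[f(X_{s+h})\mid\mathcal A_h]$, and by the last display this differs from $\EE^x[f(X_s)\mid\mathcal A_h]$ by $o(1)$ in $L^1$. By backward martingale convergence and (R1), the latter tends to $P_sf(x)$ in $L^1$. So $P_sf\in\cD$. \qed

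\paragraph*{Proof of Lemma~\ref{lem:test}:}
Necessity is clear. Conversely, \eqref{eq:coad} gives the required identities for rational $s$ and $u$, so the marginals of $\pi$ are $\PP^x$ and $\PP^y$. Let $s$ be real, let $u$ be rational, and take rational $s_n\downarrow s$. For $A\in\cG_s$ and bounded continuous $f$,
\[ \pi[1_Af(X_{s_n+u})]=\pi[1_AP_uf(X_{s_n})]. \]
Both $f$ and $P_uf$ lie in $\cD$, so we may pass to the limit in $n$. Right-continuity then gives all real $u$, and a monotone class argument gives all bounded Borel $f$. The same argument applies to $Y$. \qed

\section{Proofs for Section~\ref{sec:coupling}}\label{app:coupling}

\paragraph*{Proof of Lemma~\ref{lem:opt}:}
If $c^tQ_t\od\le\od$ for all $t$, then $c^t\od(Z_t)$ is a supermartingale. The cost from $z$ is then at most $\od(z)$, and it equals $\od(z)$ by Theorem~\ref{thm:coupling}.

Conversely, suppose that $(Q_t)$ is optimal. Let $J_n(z)$ be the cost from $z$ when stopping is restricted to the grid $\{0,1/n!,\dots,n\}$. It is given by a finite backward recursion with the kernel $Q_{1/n!}$, so it is Borel. Rounding stopping times upwards and using Lemma~\ref{lem:D} shows that $J_n\uparrow\od$. Stopping optimally on the same grid shifted by $t$ yields $c^tQ_tJ_n(z)$, which is therefore at most $\od(z)$. Let $n\to\infty$. \qed

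\paragraph*{Proof of Lemma~\ref{lem:sep}:}
By Lemma~\ref{lem:dual}, we may define a pseudometric on times by
\[ \varrho(u,v)=W(\od)(P_u(x),P_v(x))=\sup_{f\in\Lambda}|P_uf(x)-P_vf(x)|. \]
Its balls are Borel. It is separable, because the finitely supported measures with rational weights on a countable $\od$-dense set are $W(\od)$-dense. Since $\Lambda$ is closed under $\langle r\rangle$, we have $\varrho(u+r,v+r)\le c^{-r}\varrho(u,v)$ for rational $r\ge0$. By Lemma~\ref{lem:D}, this extends to all real $r\ge0$.

Given $\epsilon>0$, cover $(0,s)$ by countably many Borel subsets of $\varrho$-diameter at most $\epsilon$. One of them has positive Lebesgue measure. By Steinhaus's theorem, for every small $h>0$ it contains two points $u$ and $u+h$. Hence $\varrho(s,s+h)\le c^{-s}\epsilon$, and so $\varrho(s,s+h)\to0$ as $h\downarrow0$.

Fix $a\in E$ and let $g=\od(a,\cdot)$. Since $g$ is non-expansive for $\od$, we get $\EE^xg(X_{s+h})\to\EE^xg(X_s)$. Since $g$ is an increasing limit of functions in $\cD$, we also have $\EE^x(g(X_s)-g(X_{s+h}))^+\to0$. Together these give $g(X_{s+h})\to g(X_s)$ in $L^1$. Finally,
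\[ \od(X_s,X_{s+h})\le2\,\od(a,X_s)+|g(X_{s+h})-g(X_s)|. \]
By separability, with probability at least $1-\epsilon$ the state $X_s$ is within $\epsilon$ of one of finitely many points $a$. The result follows. \qed

\end{document}
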